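\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Generic norms and Urysohn metrics]{Generic norms and Urysohn metrics on arbitrary countable abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a countable abelian group carries an invariant metric isometric to the rational Urysohn space if and only if it is unbounded or infinite of exponent $2$. In fact, no group of finite exponent greater than $2$ has a bi-invariant metric isometric to the Urysohn space. This proves a conjecture of Doucha and answers a question of Niemiec.

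We then prove that a countable abelian group $G$ admits a generic norm if and only if each subgroup $nG$ is trivial or infinite. For non-trivial $G$ the generic completion is then one of Niemiec's universal groups, as Doucha expected. For every unbounded $G$, including $\Z$, it is Shkarin's group. Up to topological isomorphism, every countable abelian group has a generic completion.
\end{abstract}
\maketitle

\section*{Introduction}
In \cite{Do}, M. Doucha studied the Polish space of invariant metrics, or equivalently norms, on a countable abelian group $G$. His two main theorems describe the typical element of this space, each under an algebraic hypothesis on $G$. We replace both hypotheses by necessary and sufficient conditions, and we determine the typical completion of every countable abelian group.

Throughout, $r\in\{1,\infty\}$ is fixed and $\NN_G$ is the space of norms on $G$ bounded by $r$. The setting of \cite{Do} is $r=\infty$. We write $\overline{(G,\lambda)}$ for the completion of $(G,\lambda)$, $\U_r$ for the Urysohn space of diameter $r$, and $\Q\U_r$ for its countable rational version.

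\subsection*{Urysohn metrics}
Cameron and Vershik \cite{CV} found invariant metrics isometric to $\Q\U_\infty$ on $\Z$ and on the countably infinite Boolean group, i.e. group of exponent $2$; for the latter see also Niemiec \cite{Ni2}. Doucha \cite[Theorem 0.1]{Do} found such metrics on every countable abelian group that is \emph{unbounded}, i.e. not of finite exponent. Exponent $3$ is known to be impossible \cite{CV,Ni}. Niemiec asked about the remaining exponents (see \cite{Ni} and \cite[Question 3.1]{Do2}), and Doucha conjectured that none of them occurs \cite[Remark 2.5]{Do}. We prove this conjecture.

\begin{thm}\label{thmA}
A group of finite exponent with a bi-invariant metric isometric to $\U_r$ or $\Q\U_r$ is Boolean. For a countable abelian group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is unbounded, or infinite and Boolean;
\item $(G,\lambda)$ is isometric to $\Q\U_r$ for a dense set of $\lambda\in\NN_G$;
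\item $(G,\lambda)$ is isometric to $\Q\U_r$ for some $\lambda\in\NN_G$;
\item $\overline{(G,\lambda)}$ is isometric to $\U_r$ for a comeager set of $\lambda\in\NN_G$;
\item $\overline{(G,\lambda)}$ is isometric to $\U_r$ for some $\lambda\in\NN_G$.
\end{enumerate}
\end{thm}

\subsection*{Generic completions}
The group $G$ \emph{admits a generic norm} if comeager many $\lambda\in\NN_G$ have the same completion up to isometric isomorphism. Doucha \cite[Theorem 0.2]{Do} proved that this happens when $G\cong\bigoplus_\Nat G$, and left open whether it happens for any other group \cite[Remark 3.11]{Do}. He also expected that the only generic completions are the universal groups $\GG_\infty(N)$, $N\in\{0,2,3,\dots\}$, of Niemiec \cite{Ni}; see \cite[Remark 3.16]{Do}. Here $\GG_\infty(0)$ is the group of Shkarin \cite{Sh}, which Doucha identified as the generic completion of $\bigoplus_\Nat\Q/\Z$.

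Recently Codenotti and Lupini \cite{CL} showed, for both values of $r$, that the generic completions of $\bigoplus_\Nat\Q/\Z$ and $\bigoplus_\Nat\Z/N\Z$ are $\GG_r(0)$ and $\GG_r(N)$. They point out that the general case remains open.

The answer depends on a single finite subgroup of $G$. The \emph{essential order} of $G$ is the least $N\geq1$ for which $NG=\{Ng:g\in G\}$ is finite. It is $0$ if there is no such $N$, that is, if $G$ is unbounded.

\begin{thm}\label{thmB}
Let $G\neq\{0\}$ be a countable abelian group of essential order $N$. Then $G$ admits a generic norm if and only if $NG=\{0\}$, or equivalently, if and only if $nG$ is trivial or infinite for every $n$. In that case the generic completion is $\GG_r(N)$.

In particular, every unbounded countable abelian group admits a generic norm, and its generic completion is $\GG_r(0)$.
\end{thm}

When $NG\neq\{0\}$, the restriction of the norm to $NG$ turns out to be the only invariant of a typical completion. It disappears if we retain only the topology.

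\begin{thm}\label{thmC}
Let $G$ be any countable abelian group, of essential order $N$. There is a comeager set $\mathcal G\subseteq\NN_G$ such that for all $\lambda,\lambda'\in\mathcal G$:
\begin{enumerate}
\item there is a bi-Lipschitz group isomorphism of $\overline{(G,\lambda)}$ onto $\overline{(G,\lambda')}$;
\item there is an isometric one if and only if the finite normed groups $(NG,\lambda)$ and $(NG,\lambda')$ are isometrically isomorphic.
\end{enumerate}
\end{thm}

Codenotti and Lupini also proved that $\GG_r(0)$ has dense cyclic subgroups. Theorem \ref{thmB} gives all its countable dense subgroups.

\begin{cor}\label{corD}
A countable abelian group is isomorphic to a dense subgroup of $\GG_r(0)$ if and only if it is unbounded.
\end{cor}

\section{Definitions and preliminaries}
Groups are written additively and are abelian unless we say otherwise. A \emph{seminorm} on $G$ is a function $\lambda:G\to[0,\infty)$ with $\lambda(0)=0$, $\lambda(-x)=\lambda(x)$ and $\lambda(x+y)\leq\lambda(x)+\lambda(y)$. It is a \emph{norm} if it vanishes only at $0$, and then $d(x,y)=\lambda(x-y)$ is an invariant metric. It is \emph{rational} if its values are rational. \emph{All norms and seminorms are assumed to be bounded by $r$.} We often use that taking the minimum with a positive constant preserves the axioms. For countable $G$, the set $\NN_G$ is a non-empty $G_\delta$ subset of $\R^G$, hence a Polish space.

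We put $G[n]=\{g\in G:ng=0\}$ and $\Z_n=\Z/n\Z$, so that $G[0]=G$ and $\Z_0=\Z$. For $m\in\Z^n$ and $\bar b\in G^n$ we write $m\cdot\bar b=\sum_i m_ib_i$ and $|m|=\sum_i|m_i|$.

The set $\{n\in\Z:nG\text{ is finite}\}$ is an ideal, and the essential order $N$ of $G$ (a notion from \cite{GK}) is its non-negative generator. Thus $nG$ is finite exactly when $n\in N\Z$. This gives the equivalence of the two algebraic conditions in Theorem \ref{thmB}. Multiplication by $n$ is continuous and finite sets are closed, so we also have the following.

\begin{fact}\label{densefact}
Let $G$ be a dense subgroup of a normed group $X$. If $nG$ is finite, then $nX=nG$. In particular, $G$ and $X$ have the same essential order.
\end{fact}

We need these properties of Niemiec's groups.

\begin{thm}[Niemiec, Theorem 1.1 in \cite{Ni}]\label{niemiec}
For $N\in\{0,2,3,\dots\}$ there is a complete separable normed group $\GG_r(N)$, annihilated by $N$, such that:
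\begin{itemize}
\item its elements of finite order are dense;
\item every finite normed group $H$ with $NH=\{0\}$ admits an isometric homomorphism into it;
\item every isometric isomorphism between two of its finite subgroups extends to an isometric automorphism.
\end{itemize}
\end{thm}

Our norms on $G$ will be obtained by defining a norm on a larger group and pushing a finite part of it back to $G$. The next two lemmas develop the idea of \cite[Proposition 1.8 and Lemma 1.9]{Do} that only short relations can obstruct this.

\begin{lem}\label{transfer}
Let $\nu$ be a norm on a group $P$, and let $S\subseteq P$ be a finite set containing a non-zero element. There is a finite set $T\subseteq P\setminus\{0\}$ with the following property. For every homomorphism $\sigma:P\to G$ with $0\notin\sigma(T)$, there is a norm $\lambda\leq\max\nu(S)$ on $G$ such that $\lambda\circ\sigma=\nu$ on $S$. If $\nu$ is rational, so is $\lambda$.
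\end{lem}
\begin{proof}
We may assume that $S=-S$ and $0\notin S$. Put $\alpha=\min\nu(S)$ and $M=\max\nu(S)$. Let $T$ consist of the non-zero sums of at most $M/\alpha+1$ elements of $S$. Given $\sigma$, define
\[
\lambda(g)=\min\Big(\{M\}\cup\Big\{\sum_{i=1}^n\nu(s_i):n\geq0,\ s_i\in S,\ \sum_{i=1}^n\sigma(s_i)=g\Big\}\Big).
\]
A sum smaller than $M$ has fewer than $M/\alpha$ terms. So the minimum exists, and it is rational if $\nu$ is. The function $\lambda$ is a seminorm with $\alpha\leq\lambda(g)\leq M$ for $g\neq0$, and $\lambda(\sigma(s))\leq\nu(s)$ for $s\in S$.

Suppose that the last inequality is strict. Then $\sigma(s)=\sum_{i=1}^n\sigma(s_i)$ with $\sum_i\nu(s_i)<\nu(s)\leq M$, so $n<M/\alpha$. The element $s-\sum_is_i$ lies in $T\cup\{0\}$ and in the kernel of $\sigma$, hence it is $0$. This contradicts the triangle inequality for $\nu$.
\end{proof}

By a \emph{retraction} $P\to G$, where $G\leq P$, we mean a homomorphism that is the identity on $G$.

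\begin{lem}\label{retract}
Let $G$ have essential order $N$, let $P=G\oplus\Z_N^n$, and let $T\subseteq P\setminus\{0\}$ be finite. There is a retraction $\sigma:P\to G$ with $0\notin\sigma(T)$.
\end{lem}
\begin{proof}
Each $\bar c\in G[N]^n$ defines a retraction $\sigma_{\bar c}(x,m)=x+m\cdot\bar c$. For $t=(x,m)\in T$ let $B_t=\{\bar c:\sigma_{\bar c}(t)=0\}$. If $m=0$, then $B_t=\emptyset$.

Otherwise some coordinate of $m$ is represented by an integer $k\notin N\Z$, and $kG$ is infinite. Since $G/G[N]\cong NG$ is finite, $k(G[N])$ is infinite too. So the homomorphism $\bar c\mapsto m\cdot\bar c$ on $G[N]^n$ has infinite image. Hence $B_t$ is empty or a coset of a subgroup of infinite index.

By B.~H.~Neumann's lemma \cite{Ne}, no group is a union of finitely many cosets of subgroups of infinite index. Take $\bar c\notin\bigcup_{t\in T}B_t$.
\end{proof}

Together the two lemmas give the following.

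\begin{prop}\label{pushdown}
Let $G$ have essential order $N$, let $\nu$ be a norm on $P=G\oplus\Z_N^n$, and let $S\subseteq P$ be finite. There are a retraction $\sigma:P\to G$ and a norm $\lambda$ on $G$ such that $\lambda\circ\sigma=\nu$ on $S$. If $\nu$ is rational, $\lambda$ can be taken rational.\qed
\end{prop}

\section{Groups isometric to Urysohn spaces}
Let $A$ be a non-empty subset of a metric space $(X,d)$ of diameter at most $r$. A function $f:A\to[0,\infty)$ is \emph{Kat\v etov} if $f\leq r$ and
\[
|f(x)-f(y)|\leq d(x,y)\leq f(x)+f(y)\qquad(x,y\in A).
\]
A point $g\in X$ \emph{realizes} $f$ if $d(g,x)=f(x)$ for all $x\in A$. We use the standard characterizations of Urysohn spaces; see \cite[Chapter 5]{Pe} and \cite{Me} for background.

\begin{fact}\label{uryfact}
Let $X$ be a non-empty metric space of diameter at most $r$.
\begin{enumerate}
\item If $X$ is countable with rational distances, it is isometric to $\Q\U_r$ if and only if every rational Kat\v etov function on a finite subset is realized. The completion of $\Q\U_r$ is $\U_r$.
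\item Every Kat\v etov function on a finite subset of $\U_r$ is realized.
\item If $X$ is separable and every Kat\v etov function on a finite subset is realized up to an arbitrarily small error, then the completion of $X$ is $\U_r$.
\end{enumerate}
\end{fact}

For exponent $3$, Cameron and Vershik \cite{CV} realize a Kat\v etov function on a cyclic subgroup by a point $g$, and obtain from $3g=0$ a violation of the triangle inequality. Our proof ends in the same way. The new step is the construction of the set that carries the function. It consists of one element $a$ with $2a\neq0$, several much smaller elements whose norms add up exactly with that of $a$, and the negative of the total sum.

\begin{thm}\label{boolean}
Let $X$ be a group, not necessarily abelian, with a bi-invariant metric $d$ such that $(X,d)$ is isometric to $\U_r$ or $\Q\U_r$. If $X$ has finite exponent, then $2x=0$ for all $x\in X$.
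\end{thm}
\begin{proof}
We keep the additive notation and put $\lambda(x)=d(x,0)$. Bi-invariance gives
\begin{equation}\label{biinv}
d(-x,-y)=d(x,y),\qquad d(x+y,x'+y')\leq d(x,x')+d(y,y').
\end{equation}
So the completion of $X$ is a group of the same exponent with a bi-invariant metric, and we may assume that $X$ is isometric to $\U_r$.

If $f$ is Kat\v etov on a finite set $A$ and $w\in X$, then some $g\in X$ realizes $f$ and satisfies
\begin{equation}\label{far}
d(g,w)=\min\Big\{r,\ \min_{x\in A}\big(f(x)+d(x,w)\big)\Big\}.
\end{equation}
Indeed, the right-hand side, as a function of $w$, is a Kat\v etov extension of $f$, and we can realize its restriction to $A\cup\{w\}$.

Suppose that $n\geq2$, that $nx=0$ for all $x$, and that $2a\neq0$ for some $a$. We may assume that $L=\lambda(a)<r$. For if $\lambda(a)=r=1$, we replace $a$ by a point $a'$ with $d(a',a)=\eta$ and $d(a',0)=1-\eta$, where $0<2\eta<\lambda(2a)$; then $2a'\neq0$ by \eqref{biinv}. Choose $\eps>0$ with
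\[
2n\eps\leq\lambda(2a)\qquad\text{and}\qquad L+n\eps\leq r.
\]
Since $\lambda(2a)\leq2L$, we have $\eps<L$.

\medskip
\noindent\textbf{Step 1.} We find $u_1,\dots,u_{n-2}\in X$ such that, with $s_0=a$ and $s_j=s_{j-1}+u_j$,
\begin{equation}\label{chain}
\lambda(u_j)=\eps,\qquad d(u_j,a)=L,\qquad\lambda(s_j)=L+j\eps.
\end{equation}
Once $u_1,\dots,u_j$ are chosen, where $0\leq j\leq n-2$, we have $d(-s_j,-a)\leq j\eps$. Therefore
\begin{equation}\label{apart}
d(a,-s_j)\geq d(a,-a)-j\eps=\lambda(2a)-j\eps\geq n\eps.
\end{equation}
To choose $u_j$, apply \eqref{far} with $A=\{0,a\}$, $f(0)=\eps$, $f(a)=L$ and $w=-s_{j-1}$. The resulting point $u_j$ satisfies the first two equalities in \eqref{chain}. By invariance and \eqref{apart} for $j-1$,
\[
\lambda(s_j)=d(u_j,-s_{j-1})=\min\{r,\ \eps+\lambda(s_{j-1}),\ L+d(a,-s_{j-1})\}=L+j\eps.
\]

\medskip
\noindent\textbf{Step 2.} Put $s=s_{n-2}$. Define $f$ on $\{a,u_1,\dots,u_{n-2}\}$ by $f(a)=L-\eps$ and $f(u_j)=\eps$. This function is Kat\v etov, because $d(u_i,u_j)\leq2\eps$ and $|L-2\eps|\leq d(a,u_j)=L$. Let $g$ realize $f$ and satisfy \eqref{far} with $w=-s$. We have $r\geq\lambda(s)$ and
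\begin{align*}
f(u_j)+d(u_j,-s)&=d(0,u_j)+d(u_j,-s)\geq\lambda(s),\\
f(a)+d(a,-s)&\geq L-\eps+n\eps\geq\lambda(s).
\end{align*}
Hence $d(g,-s)\geq\lambda(s)=L+(n-2)\eps$. On the other hand $-g=(n-1)g$, so \eqref{biinv} gives
\[
d(g,-s)=d\big((n-1)g,\ a+u_1+\dots+u_{n-2}\big)\leq(L-\eps)+(n-2)\eps.
\]
This is a contradiction.
\end{proof}

For $r=\infty$, the existence part of Theorem \ref{thmA} is due to Doucha \cite{Do} in the unbounded case and goes back to \cite{CV,Ni2} in the Boolean case. We include a short proof that covers all cases.

\begin{lem}\label{onepoint}
Let $N\in\{0,2\}$, let $(G,\lambda)$ be a normed group with $NG=\{0\}$, and let $f$ be a strictly positive Kat\v etov function on a finite set $A\subseteq G$. Put $e=(0,1)\in G\oplus\Z_N$. There is a norm $\nu$ on $G\oplus\Z_N$ extending $\lambda$ with $\nu(e-a)=f(a)$ for all $a\in A$. It is rational if $\lambda$ and $f$ are.
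\end{lem}
\begin{proof}
Assign the cost $\lambda(x)+\sum_if(a_i)$ to a representation
\[
p=x+\sum_{i=1}^n\pm(e-a_i),\qquad x\in G,\ a_i\in A,\ n\geq0.
\]
Each $p$ has a representation. Since $\min f>0$, only finitely many of them have cost below a given bound. Let $\nu(p)$ be the minimum of $r$ and the least cost. This is a norm, and it is rational if $\lambda$ and $f$ are.

Two terms $e-a$ and $-(e-a')$ can be absorbed into $x$ without raising the cost, since $\lambda(a'-a)\leq f(a)+f(a')$. If $N=2$, signs play no role, so any two terms can be absorbed. Thus for $p\in G$ the least cost is attained with $n=0$, and it equals $\lambda(p)$. For $p=e-a$ it is attained by a representation $(a'-a)+(e-a')$. This has cost $\lambda(a'-a)+f(a')\geq f(a)$, with equality for $a'=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The first assertion is Theorem \ref{boolean}. It gives (5)$\Rightarrow$(1), because completion preserves a finite exponent. The implications (2)$\Rightarrow$(3)$\Rightarrow$(5) and (4)$\Rightarrow$(5) are clear. For the remaining two, let $(A_j,f_j)_{j\geq0}$ list, each infinitely often, all pairs consisting of a non-empty finite set $A\subseteq G$ and a function $f:A\to\Q\cap(0,r]$.

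(1)$\Rightarrow$(2). The essential order $N$ of $G$ is $0$ or $2$, and $NG=\{0\}$. Rational norms are dense in $\NN_G$, since $\lceil k\lambda\rceil/k$ is a norm for every $\lambda\in\NN_G$ and every integer $k\geq1$. So fix a rational norm $\lambda_0$ and a finite set $F_0\subseteq G$. Enumerate $G$ as $(g_j)_{j\geq0}$. We construct rational norms $\lambda_j$ and increasing finite sets $F_j$ with $\lambda_{j+1}=\lambda_j$ on $F_j$.

If $f_j$ is not Kat\v etov for $\lambda_j$, put $\lambda_{j+1}=\lambda_j$ and $F_{j+1}=F_j\cup\{g_j\}$. Otherwise take $\nu$ from Lemma \ref{onepoint} for $\lambda_j$ and $f_j$, and apply Proposition \ref{pushdown} with $S=F_j\cup(e-A_j)$. We obtain a rational norm $\lambda_{j+1}$, equal to $\lambda_j$ on $F_j$, for which $c=\sigma(e)$ realizes $f_j$. Put $F_{j+1}=F_j\cup\{g_j\}\cup(c-A_j)$.

The sequence $(\lambda_j)$ is eventually constant at each point. Its limit $\lambda$ is therefore a rational norm, and $\lambda=\lambda_0$ on $F_0$. A strictly positive rational Kat\v etov function on a finite subset of $(G,\lambda)$ occurs as some $f_j$ with $A_j-A_j\subseteq F_j$, so it is realized. A Kat\v etov function that vanishes at a point is realized by that point. Hence $(G,\lambda)$ is isometric to $\Q\U_r$.

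(2)$\Rightarrow$(4). For $j\geq0$ and $k\geq1$, consider the norms for which $f_j$ is either not Kat\v etov or realized with error less than $1/k$. They form an open set, which is dense by (2). Let $\lambda$ belong to all these sets, and let $A\subseteq G$ be finite and non-empty. The Kat\v etov functions on $A$ form a convex subset of $\R^A$. Its interior contains every constant strictly between $\operatorname{diam}(A)/2$ and $r$. So the strictly positive rational Kat\v etov functions are dense in it, and Fact \ref{uryfact}(3) applies.
\end{proof}

\section{Generic norms}
Fix an integer $N\geq0$. We first describe the groups that will appear as typical completions.

\begin{defin}
Let $(X,\lambda)$ be a normed group with $NX$ finite. An \emph{extension problem} for $X$ consists of a finite subgroup $K\leq X$ containing $NX$, and a finite normed group $(H,\rho)$ containing $K$ as a subgroup, such that $\rho=\lambda$ on $K$ and $NH\subseteq NX$. A \emph{solution} is an isometric homomorphism $H\to X$ that is the identity on $K$.

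We call $X$ \emph{$N$-saturated} if it is complete and separable, $NX$ is finite, the elements of finite order are dense, and every extension problem has a solution.
\end{defin}

For $N\neq1$, the group $\GG_r(N)$ is $N$-saturated by Theorem \ref{niemiec}: embed $H$, and then correct the embedding on $K$ by an automorphism. The main result of this section is the following.

\begin{thm}\label{main}
If $G$ is a countable abelian group of essential order $N$, then $\overline{(G,\lambda)}$ is $N$-saturated for a comeager set of $\lambda\in\NN_G$.
\end{thm}

Before proving it, we classify the saturated groups. For $L\geq1$, a group isomorphism $\theta:(X,\lambda)\to(X',\lambda')$ is an \emph{$L$-isomorphism} if $\lambda/L\leq\lambda'\circ\theta\leq L\lambda$.

\begin{prop}\label{unique}
If $(X,\lambda)$ and $(X',\lambda')$ are $N$-saturated, then every $L$-isomorphism $\theta_0:NX\to NX'$ extends to an $L$-isomorphism $X\to X'$.
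\end{prop}
\begin{proof}
Let $\theta:K\to K'$ be an $L$-isomorphism between finite subgroups that extends $\theta_0$, and let $x\in X$ have finite order. On the finite group $H=K+\langle x\rangle$ define the seminorm
\[
\rho(h)=\min\Big\{r,\ \min_{k\in K}\big(\lambda'(\theta k)+L\lambda(h-k)\big)\Big\}.
\]
Taking $k=0$ gives $\rho\leq L\lambda$. Every term in the minimum is at least $\lambda(h)/L$, so $\rho\geq\lambda/L$ and $\rho$ is a norm. For $h,k\in K$ we have $L\lambda(h-k)\geq\lambda'(\theta h-\theta k)$, so $\rho=\lambda'\circ\theta$ on $K$.

Identify $K$ with $K'$ via $\theta$. This identifies $NX\supseteq NH$ with $NX'$, so $(H,\rho)$ becomes an extension problem for $X'$. A solution extends $\theta$ to an $L$-isomorphism of $(H,\lambda)$ onto a finite subgroup of $X'$. By symmetry, we can also add any element of finite order to the range of $\theta$.

Alternating these steps along dense sequences of elements of finite order, we obtain an $L$-isomorphism between dense subgroups of $X$ and $X'$. It extends to $X$ and $X'$ by completeness.
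\end{proof}

The proofs of genericity in \cite{Do,CL} use exact algebraic copies of the relevant groups inside $G$. These are not available to us; for instance, $\Z$ has no non-trivial finite subgroups. We therefore ask only for approximate solutions in $G$, and obtain exact ones in the completion.

\begin{defin}
An \emph{$N$-extension} of a normed group $(X,\lambda)$ is a seminormed group $(E,\mu)$ with $X\leq E$, $\mu=\lambda$ on $X$, and $NE=NX$.

We call $X$ \emph{$N$-closed} if $NX$ is finite and the following holds. For every $N$-extension $(E,\mu)$, every $\bar b\in E^n$, every finite $S\subseteq X\times\Z^n$ and every $\eps>0$, there is $\bar c\in X^n$ with
\[
|\lambda(x+m\cdot\bar c)-\mu(x+m\cdot\bar b)|<\eps\qquad\text{for all }(x,m)\in S.
\]
\end{defin}

This is a form of existential closedness. The next proof follows the usual scheme for showing that existentially closed structures are generic (see \cite{Ho}). Proposition \ref{pushdown} allows us to carry it out with the underlying group held fixed.

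\begin{prop}\label{closedgeneric}
If $G$ is countable of essential order $N$, then $(G,\lambda)$ is $N$-closed for a comeager set of $\lambda\in\NN_G$.
\end{prop}
\begin{proof}
Given $n$, a finite set $S\subseteq G\times\Z^n$ and open intervals $(I_s)_{s\in S}$ with rational endpoints, put
\[
U=\{\lambda\in\NN_G:\ \exists\bar c\in G^n\ \forall(x,m)\in S\quad\lambda(x+m\cdot\bar c)\in I_{(x,m)}\}.
\]
There are countably many such sets. Each is open, so its boundary is nowhere dense. We show that $(G,\lambda)$ is $N$-closed whenever $\lambda$ lies in none of these boundaries.

Let $(E,\mu)$, $\bar b$, $S$ and $\eps$ be given. Choose intervals $I_{(x,m)}\ni\mu(x+m\cdot\bar b)$ of length less than $\eps$, and let $U$ be the corresponding set. We need $\lambda\in U$, and it suffices to prove that $\lambda$ is in the closure of $U$.

Since $NE=NG$, there are $g_i\in G$ with $N(b_i-g_i)=0$. Let $P=G\oplus\Z_N^n$, and let $e_1,\dots,e_n$ be the standard generators of $\Z_N^n$. There is a homomorphism $\pi:P\to E$ that is the identity on $G$ and sends $e_i$ to $b_i-g_i$. For $s=(x,m)\in S$ put $p_s=x+\sum_im_i(g_i+e_i)$, so that $\pi(p_s)=x+m\cdot\bar b$.

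Let $F\subseteq G$ be finite and let $\eta>0$. Define a norm on $P$ by $\nu(0)=0$ and
\[
\nu(p)=\min\{r,\ \mu(\pi(p))+\eta\}\qquad(p\neq0).
\]
It differs from $\mu\circ\pi$ by at most $\eta$. Proposition \ref{pushdown} gives a retraction $\sigma:P\to G$ and $\lambda'\in\NN_G$ with $\lambda'\circ\sigma=\nu$ on $F\cup\{p_s:s\in S\}$. Then $|\lambda'-\lambda|\leq\eta$ on $F$. With $c_i=g_i+\sigma(e_i)$ we have $\sigma(p_s)=x+m\cdot\bar c$, and so
\[
|\lambda'(x+m\cdot\bar c)-\mu(x+m\cdot\bar b)|\leq\eta\qquad\text{for all }(x,m)\in S.
\]
Thus $\lambda'\in U$ whenever $\eta$ is small enough. As $F$ was arbitrary, $\lambda$ is in the closure of $U$.
\end{proof}

\begin{lem}\label{completion}
The completion $X$ of an $N$-closed group $G$ is $N$-closed.
\end{lem}
\begin{proof}
By Fact \ref{densefact}, $NX=NG$. So every $N$-extension of $X$ is an $N$-extension of $G$. Given $S\subseteq X\times\Z^n$ and $\eps$, replace the first coordinate of each element of $S$ by an element of $G$ within $\eps/3$ of it. Then apply the hypothesis on $G$ with $\eps/3$.
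\end{proof}

The next lemma is an approximate amalgamation of the kind used in \cite{Ni} and in the proof of \cite[Proposition 3.14]{Do}.

\begin{lem}\label{glue}
Let $K\leq(H,\rho)$ be an extension problem for $(X,\lambda)$. Let $n\geq0$, $\bar x\in X^n$, $\bar h\in H^n$ and $\delta>0$ satisfy
\begin{equation}\label{close}
|\lambda(k+m\cdot\bar x)-\rho(k+m\cdot\bar h)|\leq\delta|m|\qquad(k\in K,\ m\in\Z^n).
\end{equation}
Then there is an $N$-extension $(E,\mu)$ of $X$ that contains $(H,\rho)$ as a normed subgroup, with the two copies of $K$ identified, such that $\mu(x_i-h_i)\leq\delta$ for all $i$.
\end{lem}
\begin{proof}
Let $E=(X\oplus H)/\{(k,-k):k\in K\}$. We regard $X$ and $H$ as subgroups of $E$. Then $X\cap H=K$, $E=X+H$ and $NE=NX+NH=NX$. For $z\in E$ let $\mu(z)$ be the minimum of $r$ and
\[
\inf\{\lambda(x)+\rho(h)+\delta|m|:\ z=x+h+m\cdot\bar x-m\cdot\bar h\},
\]
where $x\in X$, $h\in H$ and $m\in\Z^n$. This is a seminorm with $\mu\leq\lambda$ on $X$, $\mu\leq\rho$ on $H$, and $\mu(x_i-h_i)\leq\delta$.

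Consider a representation of $z$ as above. If $z\in X$, then $k=h-m\cdot\bar h$ lies in $X\cap H=K$, and \eqref{close} gives
\[
\lambda(z)\leq\lambda(x)+\lambda(k+m\cdot\bar x)\leq\lambda(x)+\rho(h)+\delta|m|.
\]
If $z\in H$, then $k=x+m\cdot\bar x$ lies in $K$, and \eqref{close} gives
\[
\rho(z)\leq\rho(h)+\rho(k-m\cdot\bar h)\leq\rho(h)+\lambda(x)+\delta|m|.
\]
Hence $\mu$ extends both $\lambda$ and $\rho$.
\end{proof}

We now pass to exact solutions by successive corrections, as in \cite{KS,Ni,Do}. In our case the maps being corrected are only approximately additive.

\begin{prop}\label{exact}
In the situation of Lemma \ref{glue}, suppose that $X$ is complete and $N$-closed. Then the extension problem has a solution $\psi$ with $\lambda(\psi(h_i)-x_i)\leq2\delta$ for all $i$.
\end{prop}
\begin{proof}
Call a map $\phi:H\to X$ an \emph{$\eta$-solution} if it is the identity on $K$ and, for all $h,h'\in H$,
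\[
|\lambda(\phi(h))-\rho(h)|\leq\eta,\qquad\lambda\big(\phi(h)+\phi(h')-\phi(h+h')\big)\leq\eta.
\]
We make two observations.

\medskip
\noindent(a) \emph{Whenever $\bar x$, $\bar h$ and $\delta$ satisfy \eqref{close} and $\eta>0$, there is an $\eta$-solution $\phi$ with $\lambda(\phi(h_i)-x_i)\leq\delta+\eta$ for all $i$.}

Put $\phi(k)=k$ for $k\in K$, and regard $\bar c=(\phi(h))_{h\in H\setminus K}$ as a tuple of unknowns. The requirements concern the norms of finitely many expressions $x+m\cdot\bar c$ with $x\in X$. In the $N$-extension from Lemma \ref{glue}, the tuple $\bar b=(h)_{h\in H\setminus K}$ satisfies them with $0$ in place of $\eta$. Since $X$ is $N$-closed, (a) follows.

\medskip
\noindent(b) \emph{If $\phi$ is an $\eta$-solution and $\bar y$ enumerates $H$, then \eqref{close} holds with $\phi(\bar y)$, $\bar y$ and $2\eta$ in place of $\bar x$, $\bar h$ and $\delta$.}

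For $h,y\in H$ and either sign, $\phi(h\pm y)$ is within $\eta$ of $\phi(h)\pm\phi(y)$. For the minus sign, apply the definition to the pair $h-y$, $y$. Starting from $\phi(k)=k$, induction on $|m|$ gives
\[
\lambda\big(k+m\cdot\phi(\bar y)-\phi(k+m\cdot\bar y)\big)\leq\eta|m|.
\]
So for $m\neq0$ the left-hand side of \eqref{close} is at most $\eta(|m|+1)\leq2\eta|m|$. For $m=0$ it is $0$. This proves (b).

\medskip
Put $\eta_j=2^{-j}\delta/6$. By (a) there is an $\eta_0$-solution $\phi_0$ with $\lambda(\phi_0(h_i)-x_i)\leq\delta+\eta_0$. Given an $\eta_j$-solution $\phi_j$, (b) and (a) yield an $\eta_{j+1}$-solution $\phi_{j+1}$ with
\[
\lambda(\phi_{j+1}(h)-\phi_j(h))\leq2\eta_j+\eta_{j+1}\qquad(h\in H).
\]
These bounds add up to $5\eta_0$. Hence $(\phi_j)$ converges pointwise to a solution $\psi$, and $\lambda(\psi(h_i)-x_i)\leq\delta+6\eta_0=2\delta$.
\end{proof}

It remains to produce enough elements of finite order when $N=0$.

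\begin{lem}\label{torsion}
Let $(X,\lambda)$ be complete and $0$-closed. If $x\in X$ satisfies $\lambda(jx)/j\to0$ as $j\to\infty$, then $x$ is a limit of elements of finite order.
\end{lem}
\begin{proof}
Let $\delta>0$. There is $C\geq0$ with $\lambda(jx)\leq C+\delta|j|/4$ for all $j\in\Z$. Fix an integer $M\geq\max\{1,4C/\delta\}$. Then
\[
\lambda(jx)\leq\tfrac{\delta}{2}\max\{M,|j|\}\qquad(j\in\Z).
\]
Define a norm on $\Z$ by $\nu(j)=\min\{r,\lambda(jx)+\delta/2\}$ for $j\neq0$. Take $T$ from Lemma \ref{transfer} for $S=\{-M,\dots,M\}$. For large $q$, the kernel of the quotient map $\sigma:\Z\to\Z_q$ misses $T$. Put $H=\Z_q$ and $h=\sigma(1)$. The lemma gives a norm $\rho$ on $H$ with $\rho(jh)=\nu(j)$ for $|j|\leq M$, and with $\rho\leq\delta M/2+\delta/2\leq\delta M$.

For $0<|j|\leq M$, the numbers $\lambda(jx)$ and $\rho(jh)$ differ by at most $\delta/2$. For $|j|>M$, both lie in $[0,\delta|j|]$. So \eqref{close} holds for $K=\{0\}$ and the one-element tuples $x$ and $h$. By Proposition \ref{exact} there is a homomorphism $\psi:H\to X$ with $\lambda(\psi(h)-x)\leq2\delta$, and $\psi(h)$ has finite order.
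\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Comeager many $\lambda\in\NN_G$ satisfy $\lambda(jg)/j\to0$ for all $g\in G$; this is \cite[Lemma 3.1]{Do}. Indeed, the limit equals $\inf_{j\geq1}\lambda(jg)/j$ by subadditivity, so the condition is $G_\delta$, and it holds for the bounded norms, which are dense.

By Proposition \ref{closedgeneric}, we may also assume that $(G,\lambda)$ is $N$-closed. Its completion $X$ is then $N$-closed by Lemma \ref{completion}. Proposition \ref{exact} with $n=0$ shows that every extension problem for $X$ has a solution. If $N>0$, every element of $X$ has finite order, because $NX$ is finite. If $N=0$, the elements of finite order are dense by Lemma \ref{torsion}, applied to the elements of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\mathcal G$ be the comeager set from Theorem \ref{main}, and let $X$ and $X'$ be the completions for $\lambda,\lambda'\in\mathcal G$. By Fact \ref{densefact}, $NX=NG=NX'$. This group is finite, so the identity $(NG,\lambda)\to(NG,\lambda')$ is an $L$-isomorphism for some $L$. Proposition \ref{unique} now gives (1). With $L=1$ it gives the ``if'' part of (2). Conversely, any isomorphism $X\to X'$ maps $NX$ onto $NX'$.
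\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $NG=\{0\}$. Then $N\neq1$, as $G$ is non-trivial. For $\lambda\in\mathcal G$, both $\overline{(G,\lambda)}$ and $\GG_r(N)$ are $N$-saturated and annihilated by $N$. They are isometrically isomorphic by Proposition \ref{unique}.

Suppose that $NG\neq\{0\}$, and put $\Delta(\lambda)=\max\lambda(NG)>0$. By Fact \ref{densefact}, $\Delta(\lambda)$ depends only on the isometric isomorphism type of $\overline{(G,\lambda)}$. The function $\Delta$ is continuous on $\NN_G$. Its level sets have empty interior, since $\Delta(t\lambda)=t\Delta(\lambda)$ and $t\lambda\to\lambda$ as $t\uparrow1$. So the norms with any prescribed completion form a nowhere dense set.
\end{proof}

\begin{remark}
The group $\Z_2\oplus\bigoplus_\Nat\Z_4$ is not isomorphic to its countable direct sum, but it has the generic completion $\GG_r(4)$. The group $\Z_4\oplus\bigoplus_\Nat\Z_2$ has no generic norm. Its typical completions are classified by one real number, the norm of the unique non-zero element divisible by $2$.
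\end{remark}

\subsection{Dense subgroups and extreme amenability}
By Theorem \ref{thmC}, every countable abelian group $G$ determines a Polish group $\mathbb X_r(G)$ to which comeager many of its completions are topologically isomorphic.

\begin{cor}
Let $G$ and $G'$ be countable abelian groups of essential orders $N$ and $N'$. Then $\mathbb X_r(G)\cong\mathbb X_r(G')$ if and only if $N=N'$ and $NG\cong NG'$.
\end{cor}
\begin{proof}
Necessity follows from Fact \ref{densefact}. Sufficiency follows from Theorem \ref{main} and Proposition \ref{unique}, since every isomorphism of finite normed groups is an $L$-isomorphism for some $L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
An unbounded countable abelian group embeds densely in $\GG_r(0)$ by Theorem \ref{thmB}. Conversely, $\GG_r(0)$ is unbounded, and so are its dense subgroups by Fact \ref{densefact}.
\end{proof}

A topological group is \emph{extremely amenable} if each of its continuous actions on a non-empty compact Hausdorff space has a fixed point. Melleray and Tsankov \cite[Theorem 6.4]{MT} proved that a typical invariant metric makes $G$ extremely amenable when $G$ is unbounded. They proved the same for bounded $G$ when, for each prime $p$, the largest cyclic $p$-group occurring in the decomposition of $G$ occurs infinitely often. These are exactly the groups with $NG=\{0\}$. So Theorem \ref{thmB} identifies the completions in their theorem, and we obtain the following equivalence.

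\begin{cor}
A countable abelian group $G$ admits a generic norm if and only if $\mathbb X_r(G)$ is extremely amenable.
\end{cor}
\begin{proof}
The trivial group has both properties. For other $G$ with $NG=\{0\}$ we have $\mathbb X_r(G)\cong\GG_r(N)$, which is extremely amenable for all $r$ and $N$ by \cite{CL}. If $NG\neq\{0\}$, then $x\mapsto Nx$ is a continuous homomorphism of $\mathbb X_r(G)$ onto a non-trivial finite group. The resulting action by translations has no fixed point.
\end{proof}

\section{Problems}
Doucha \cite[Question 4.1]{Do} also asked whether the metrically universal abelian group $(X,\lambda)$ of \cite{Do1} is extremely amenable. A standard argument shows that it is not. Since $X$ contains $(\Z,|\cdot|)$ isometrically, the seminorm $\lambda_0(x)=\lim_j\lambda(jx)/j$ equals $1$ at some $x_0$. It satisfies $\lambda_0(jx)=|j|\lambda_0(x)$, so it induces a seminorm on the rational vector space $X\otimes\Q$. The Hahn--Banach theorem gives a homomorphism $\chi:X\to\R$ with $|\chi|\leq\lambda_0\leq\lambda$ and $\chi(x_0)=1$. Rotation by the angle $\pi\chi(x)$ is then a continuous action of $X$ on the circle without fixed points.

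The non-abelian problems raised in \cite{Do} are not settled here. In particular, we do not know whether some countable non-abelian group admits a generic bi-invariant metric. Theorem \ref{boolean} does not need commutativity, but its proof uses invariance on both sides, which suggests the following.

\begin{question}
Can a group of finite exponent greater than $2$ carry a left-invariant metric isometric to the rational Urysohn space?
\end{question}

\begin{thebibliography}{99}
\bibitem{CV}
P. J. Cameron, A. M. Vershik, \emph{Some isometry groups of the Urysohn space}, Ann. Pure Appl. Logic 143 (2006), 70--78.
\bibitem{CL}
A. Codenotti, M. Lupini, \emph{The universal valued Abelian groups of Niemiec are L\'evy, strongly exotic, extremely amenable, and $\mathbb G_r(0)$ is generically monothetic}, arXiv:2609.25151 (2026).
\bibitem{Do}
M. Doucha, \emph{Generic norms and metrics on countable abelian groups}, arXiv:1605.06323.
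\bibitem{Do1}
M. Doucha, \emph{Metrically universal abelian groups}, Trans. Amer. Math. Soc. 369 (2017), 5981--5998.
\bibitem{Do2}
M. Doucha, \emph{Non-abelian group structure on the Urysohn space}, arXiv:1403.3277.
\bibitem{GK}
B. N. Givens, K. Kunen, \emph{Chromatic numbers and Bohr topologies}, Topology Appl. 131 (2003), 189--202.
\bibitem{Ho}
W. Hodges, \emph{Building models by games}, Cambridge University Press, Cambridge, 1985.
\bibitem{KS}
W. Kubi\'s, S. Solecki, \emph{A proof of uniqueness of the Gurarii space}, Israel J. Math. 195 (2013), 449--456.
\bibitem{Me}
J. Melleray, \emph{Some geometric and dynamical properties of the Urysohn space}, Topology Appl. 155 (2008), 1531--1560.
\bibitem{MT}
J. Melleray, T. Tsankov, \emph{Generic representations of abelian groups and extreme amenability}, Israel J. Math. 198 (2013), 129--167.
\bibitem{Ne}
B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.
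\bibitem{Ni}
P. Niemiec, \emph{Universal valued Abelian groups}, Adv. Math. 235 (2013), 398--449.
\bibitem{Ni2}
P. Niemiec, \emph{Urysohn universal spaces as metric groups of exponent 2}, Fund. Math. 204 (2009), 1--6.
\bibitem{Pe}
V. Pestov, \emph{Dynamics of infinite-dimensional groups}, University Lecture Series 40, Amer. Math. Soc., Providence, RI, 2006.
\bibitem{Sh}
S. Shkarin, \emph{On universal abelian topological groups}, Mat. Sb. 190 (1999), no. 7, 127--144.
\end{thebibliography}
\end{document}
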